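\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\LL{\mathcal{L}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\X{\mathcal{X}}
\def\OPT{\mathrm{opt}}
\DeclareMathOperator{\miss}{miss}

\title{A Lossless Local-to-Global Framework for Multiroot Quota Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhao and Xiao showed that an $\alpha$-approximation for a local problem gives a $(1+\varepsilon)(\sqrt2+\sqrt\alpha)^2$-approximation for covering a disjointness-compliable set family.
For multiroot quota tree and multiroot $k$-minimum spanning tree, their ratio is $8+\varepsilon$.
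We give a deterministic polynomial-time $2$-approximation for both problems, with any number of roots.
This matches the best ratio known for a single root.
The result comes from a primal-dual framework for ordered families, in which the requirements of the roots are nested.
The framework turns any single-root $\alpha$-approximation into an $(\alpha+2)$-approximation, and it loses nothing when the local algorithm also accounts for the dual values that its tree touches.
For general families, we prove that a constant additive loss is impossible: for every perfect square $\alpha\geq4$, no algorithm making polynomially many membership and local queries achieves ratio $\alpha+(\sqrt\alpha-1)/2$.
Thus, the additive loss of Zhao and Xiao has the optimal order.
\end{abstract}

\section{Introduction}
Suppose that several sites must each be connected to a sufficient amount of some resource.
One site can collect the resource by building its own tree, or it can join the tree of another site.
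These choices interact, because an edge that joins two sites may also pass through places where the resource is available.
An algorithm that pays separately for joining sites and for collecting resources may pay several times for the same part of an optimal network.
We ask whether this loss is necessary, that is, whether many sites are harder to serve than one.

\subsection{Set-Family Covering}
The input is an undirected graph $G=(V,E)$ with nonnegative costs $c$, together with a family $\F$ of nonempty \emph{deficient} vertex sets.
All other sets are \emph{feasible}.
The family is \emph{disjointness-compliable} if disjoint unions of feasible sets are feasible.
In the disjointness-compliable family covering problem (DCFC), we seek a cheapest edge set that crosses every deficient set.
Equivalently, all its components must be feasible~\cite{GW}.

Our main example is the multiroot quota tree problem (MRQT).
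Every vertex $v$ has a prize $b(v)\geq0$, and every root $r\in R\subseteq V$ has a quota $k_r$.
The component of each root $r$ must have total prize at least $k_r$.
Unit prizes and a common quota $k$ give the multiroot $k$-minimum spanning tree problem ($k$-MST).
In the MRQT, a set that meets one quota also meets all smaller quotas.
We call a family with such nested requirements \emph{ordered}; Section~\ref{sec:ordered} gives the definition.

\subsection{Applications and Related Work}
\paragraph{Quota Tree.}
For $k$-MST with one root, Garg obtained ratio $3$~\cite{Garg96} and later ratio $2$~\cite{Garg05}, which is still the best known.
Paul et al.~\cite{Paul} extended the latter method, and Breen et al.~\cite{Breen} gave a new account of it.
Johnson et al.~\cite{JMP} related the quota problem to $k$-MST, and Friggstad et al.~\cite{FSS} proved ratio $2+\varepsilon$ for prizes encoded in binary.
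Pedrosa and Rosado~\cite{PR} gave a $2$-approximation for $k$-MST with penalties on omitted vertices.

\paragraph{Multiroot Quota Tree.}
Nutov and Vaknin~\cite{NV} obtained a logarithmic ratio in polynomial time.
They also obtained ratio $2+\varepsilon$ in time exponential in $|R|$, and in polynomial time when some optimum serves the roots in $O(\log|V|)$ components.
The best previous polynomial-time ratio for arbitrary instances is $8+\varepsilon$, due to Zhao and Xiao~\cite{ZX}, even for multiroot $k$-MST.
When every vertex is a root, multiroot $k$-MST has a $3/2$-approximation~\cite{CDW}.

\paragraph{DCFC.}
Goemans and Williamson~\cite{GW} gave a $2$-approximation for symmetric families.
For general families, Nutov and Vaknin~\cite{NV} reduced the problem to a local problem with a logarithmic loss.
Zhao and Xiao~\cite[Theorem~1]{ZX} reduced the loss to a constant factor.
Given a local $\alpha$-approximation, their ratio is
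\begin{equation}\label{eq:zx}
(1+\varepsilon)\bigl(\alpha+2+2\sqrt{2\alpha}\bigr).
\end{equation}
This also gives ratio $8+\varepsilon$ for generalized point-to-point connection (GP2P), in which vertices have signed charges and every component needs nonnegative total charge.

\subsection{Our Results}
We first give a framework for ordered families.
It transfers any ratio $\beta\geq2$ for a penalized local problem to the whole instance without loss (Theorem~\ref{thm:framework}).
As a first application, an $\alpha$-approximation for one root gives ratio $\alpha+2$ (Theorem~\ref{thm:additive}).
This removes both $\varepsilon$ and the term $2\sqrt{2\alpha}$ from~\eqref{eq:zx}.

We then solve the penalized local problem for quotas with $\beta=2$.
The result is a deterministic polynomial-time $2$-approximation for the MRQT and multiroot $k$-MST (Theorem~\ref{thm:mrqt}).
Any further improvement would also improve the ratio for ordinary $k$-MST.

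Finally, we ask whether ratio $\alpha+O(1)$ holds for all disjointness-compliable families.
It does not, if the family is accessed only through the two subroutines assumed in~\cite{ZX} (Theorem~\ref{thm:lower}).
The additive term in~\eqref{eq:zx} must have order $\sqrt\alpha$.

We do not improve the constant in~\eqref{eq:zx} for unrestricted families.
In particular, the GP2P is not ordered, and its best ratio remains $8+\varepsilon$.
Our lower bound does not apply to that explicit problem.

\subsection{Overview of Our Approach}
We grow moats around the roots, following Goemans and Williamson~\cite{GW}.
Each moat is responsible only for its most demanding root.
Once a tree serves that root, the other roots can be served for twice the dual value of the moats that the tree misses.
The moats that it touches can therefore pay for the tree itself.
We stop a moat as soon as they do.
If the local algorithm has not yet found such a tree, then the dual values are still small compared with the optimum.

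For quotas, the local algorithm runs a second primal-dual process.
Its vertex penalties combine a multiple of the prize with the time for which the vertex led a growing moat.
The second process is coarser than the first.
Consequently, a comparison tree receives credit for every moat that it touches, even if it visits none of the roots in that moat.

To meet the quota, we adapt Garg's method of finding a threshold multiplier and taking part of a neutral set~\cite{Garg05,Paul,Breen,PR}.
The last step costs at most the radius of the comparison tree, which we guess as in~\cite{Garg96}.
We recover this amount by not doubling a longest root path in the lower bound, an idea from~\cite{CGRT}.
The comparison of two moat processes through their activity times also appears in~\cite{Ahmadi}.
We prove all the versions that we need.

Section~\ref{sec:prelim} states the framework theorem, and Section~\ref{sec:framework} proves it.
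Section~\ref{sec:applications} contains the applications, and Section~\ref{sec:lower} contains the lower bound.

\section{Preliminaries}\label{sec:prelim}
All numerical data are rational and encoded in binary, and $\OPT$ denotes the optimum cost.
In set expressions, a tree stands for its vertex set.
For vertex weights $f$, we write $f(U)=\sum_{v\in U}f(v)$.
An edge \emph{leaves} a set if exactly one of its endpoints is in the set.

\subsection{Ordered Families}\label{sec:ordered}
Let $R\subseteq V$ be a set of roots with a linear order $\succ$.
Each root $r$ has a family $\G_r\subseteq2^V$ that is closed under supersets and has a polynomial-time membership test.
We require $\G_r\subseteq\G_{r'}$ whenever $r\succ r'$.
A set \emph{serves} $r$ if it belongs to $\G_r$, and an edge set serves $r$ if the component of $r$ does.

The \emph{leader} of a set is its highest root.
A set is feasible if it has no root or serves its leader.
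The deficient sets form a disjointness-compliable family, which we call \emph{ordered}.
An edge set is a solution exactly when it serves every root.
For the MRQT, we order the roots by quota and let $\G_r=\{U:b(U)\geq k_r\}$.

Adding edges never makes a served root unserved.
We can therefore treat the components of $G$ separately and pass to shortest-path costs.
Until Section~\ref{sec:lower}, the graph is complete, the costs satisfy the triangle inequality, and $V$ is feasible.

\subsection{Moats}
A \emph{run} maintains a partition of a vertex set into \emph{moats}, starting from singletons.
Each moat is active or inactive.
As time passes, the variable $y_X$ of every active moat $X$ grows at unit rate from zero.
The \emph{load} $\ell(u,v)$ is the sum of $y_X$ over the sets containing exactly one of $u$ and $v$.
It never exceeds $c(uv)$, and $uv$ is \emph{tight} if equality holds.
Two moats can be merged only along a tight edge, called a \emph{merge edge}.
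The moats of a run form a laminar family, and each is connected by merge edges.
We write $y(U)=\sum_{X\subseteq U}y_X$.

A \emph{layer} at a given time is a partition that has every growing set as a part.
We use the following form of the degree count in~\cite{GW}.

\begin{lemma}\label{lem:degree}
Let $J$ be a tree of tight edges, and let $u,z\in J$, possibly with $u=z$.
Suppose that, at all but finitely many times, there is a layer with the following properties.
Every part meeting $J$ induces a subtree of $J$, and no non-growing part avoiding $u$ and $z$ is left by exactly one edge of $J$.
Then
\[
c(J)\leq\ell(u,z)+2\sum\{y_X:X\cap J\neq\emptyset,\ u,z\notin X\}.
\]
\end{lemma}
\begin{proof}
Fix a time and contract the parts of the layer in $J$, obtaining a tree.
The total load on $J$ increases at a rate equal to the degree sum of the growing nodes.
Call the nodes containing $u$ or $z$ special, and let $g$ be the number of other growing nodes.
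All remaining nodes have degree at least two.
If there is one special node, the rate is therefore at most $2g$.
If there are two, each has degree at least one, and the rate is at most $2g$ plus the number of growing special nodes.
The latter number is the rate at which $\ell(u,z)$ increases.
Integrating proves the lemma.
\end{proof}

\subsection{The Local Problem}
A local instance arises when Algorithm~\ref{alg:main} forms an active moat $S$ that serves its leader $r$.
It includes the run up to that moment.
For a vertex set $U$, define
\[
\miss_S(U)=\sum\{y_X:X\subseteq S,\ X\cap U=\emptyset\}.
\]
A \emph{$\beta$-solver} returns, in polynomial time, a tree $T$ of $G$ that contains and serves $r$ and satisfies
\begin{equation}\label{eq:local}
c(T)+2\miss_S(T)\leq\beta\,c(C)+2\miss_S(C)
\end{equation}
for every tree $C$ of $G[S]$ that contains and serves $r$.
Both trees may contain other roots.

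\subsection{The Framework Theorem}
\begin{theorem}\label{thm:framework}
If an ordered family has a $\beta$-solver with $\beta\geq2$, then the DCFC for this family has a polynomial-time $\beta$-approximation.
\end{theorem}

\section{The Local-to-Global Framework}\label{sec:framework}
Every root is initially \emph{waiting} and may later become \emph{settled}.
A moat is active exactly when it has a waiting leader.
Algorithm~\ref{alg:main} describes the run.

\begin{algorithm}[t]
\small
\caption{Covering an ordered family}\label{alg:main}
\begin{algorithmic}[1]
\State Start with singleton moats, $y=0$, and all roots waiting.
\While{some moat is active}
\State For each new active moat $S$ that serves its leader, obtain a tree $T_S$ from the solver.
\If{a tight edge joins two moats}
\State Merge the two moats.
\ElsIf{an active moat $S$ has a tree with $c(T_S)+2\miss_S(T_S)\leq2y(S)$}
\State Settle the leader $r$ of $S$ and set $T_r:=T_S$.
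\Else
\State Grow the active moats until one of these two conditions holds.
\EndIf
\EndWhile
\State \Return the union of the edge sets of Lemma~\ref{lem:attach} for the final moats.
\end{algorithmic}
\end{algorithm}

The value $\miss_S(T_S)$ does not change while $S$ grows.
Growth always reaches an event, because a proper subset of $V$ has an edge leaving it and $V$ serves its leader.
There are fewer than $|V|$ merges and at most $|R|$ settlements.
Thus, the run takes polynomial time.

\subsection{Building the Solution}
\begin{lemma}\label{lem:attach}
If a moat $X$ is inactive at some time, we can find in polynomial time an edge set of cost at most $2y(X)$ that serves all roots in $X$.
\end{lemma}
\begin{proof}
We use induction on $|X|$.
If $X$ has no root, the empty set suffices.
Otherwise, its leader $r$ was settled in a moat $S\subseteq X$.
Let $Z=T_r\cap X$.
By the settling rule, $c(T_r)$ is at most twice the dual value of the moats inside $X$ that meet $Z$.

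Take the merge edges inside $X$, omitting each edge that merged two moats both meeting $Z$.
Induction on the merges shows two properties of the resulting forest.
A moat avoiding $Z$ is connected in it.
Inside a moat meeting $Z$, it consists of trees that each contain exactly one vertex of $Z$.

As long as some moat avoids $Z$, is inactive at some time, and is left by exactly one remaining edge, delete its vertices from the forest.
Each remaining tree $J$ contains a unique vertex $u\in Z$.
A moat that meets $J$ and avoids $u$ avoids all of $Z$ and meets no other tree.
Apply Lemma~\ref{lem:degree} to each $J$ with $z=u$, using the moats as layers.
The remaining forest costs at most twice the dual value of the moats that meet it and avoid $Z$.

Combine this forest with $T_r$ and with the inductive solutions for the maximal deleted moats.
These three parts are paid for by disjoint collections of moats inside $X$, so the cost is at most $2y(X)$.
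Roots in deleted moats are served by induction.
Every other root of $X$ is connected to $T_r$, which serves $r$ and hence all lower roots.
\end{proof}

\subsection{Bounding the Dual Values}
\begin{lemma}\label{lem:dual}
At the end of Algorithm~\ref{alg:main}, $2y(V)\leq\beta\,\OPT$.
\end{lemma}
\begin{proof}
Fix an optimal forest.
Assign each moat with $y_X>0$ to the tree of this forest containing its leader.
We show that the dual value assigned to a tree $C$ is at most $\beta c(C)/2$.

If no assigned moat contains $C$, then an edge of $C$ leaves every assigned moat.
Their total value is at most $c(C)\leq\beta c(C)/2$.

Otherwise, let $S$ be the largest assigned moat containing $C$.
Every assigned moat meets $C$, so by laminarity it lies inside $S$.
The tree $C$ contains and serves the leader of $S$.
Hence, the solver was called for $S$.
Since $y_S>0$, the settling rule and~\eqref{eq:local} give
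\[
2y(S)\leq c(T_S)+2\miss_S(T_S)\leq\beta c(C)+2\miss_S(C).
\]
The assigned value is at most $y(S)-\miss_S(C)\leq\beta c(C)/2$.
\end{proof}

The final moats are inactive and partition $V$.
By Lemmas~\ref{lem:attach} and~\ref{lem:dual}, the output serves every root and costs at most $\beta\,\OPT$.
This proves Theorem~\ref{thm:framework}.

\section{Applications}\label{sec:applications}
\subsection{Arbitrary Single-Root Algorithms}
The \emph{single-root problem} asks for a cheapest tree that contains and serves a given root $r$.
This is the local problem of~\cite{ZX}, with singleton classes, for the instance whose only root is $r$.

\begin{theorem}\label{thm:additive}
If the single-root problem of an ordered family has a polynomial-time $\alpha$-approximation, then the DCFC for this family has a polynomial-time $(\alpha+2)$-approximation.
\end{theorem}
\begin{proof}
Let $T$ be the approximate tree for $r$, and let $C$ be as in~\eqref{eq:local}.
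Then $c(T)\leq\alpha c(C)$.
An edge of $C$ leaves every moat that meets $C$ and avoids $r$.
Therefore,
\[
\miss_S(T)\leq\miss_S(\{r\})\leq\miss_S(C)+c(C).
\]
Thus, \eqref{eq:local} holds with $\beta=\alpha+2$, and Theorem~\ref{thm:framework} applies.
\end{proof}

For example, the theorem applies when the component $U$ of each root $r$ must satisfy $f(U)\geq k_r$ for one common monotone function $f$.

\subsection{Multiroot Quota Tree}
\begin{theorem}\label{thm:mrqt}
The MRQT, and in particular multiroot $k$-MST, has a deterministic polynomial-time $2$-approximation.
\end{theorem}

By Theorem~\ref{thm:framework}, it suffices to construct a $2$-solver.
Fix a local instance with moat $S$, leader $r$, and quota $k=k_r$.
From now on, $y^0$ denotes the dual values of Algorithm~\ref{alg:main} inside $S$, and $\miss$ denotes $\miss_S$ for these values.
We call its moats \emph{outer moats}.

For a root $v\in S\setminus\{r\}$, let $w(v)$ be the total dual value of the outer moats led by $v$.
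Set $w(v)=0$ for all other vertices.
A root that is settled or loses its leadership never leads an active moat again.
Hence, a root $v\neq r$ leads a growing outer moat exactly until time $w(v)$.
For every tree $T$ containing $r$,
\begin{equation}\label{eq:miss}
\miss(T)\leq w(S\setminus T),
\end{equation}
since $T$ omits the leader of each outer moat that it misses.

We try every radius $\Delta\in\{c(rv):v\in S\}$.
For a fixed $\Delta$, we set $b(v)=0$ whenever $c(rv)>\Delta$, and we skip this radius if then $b(S)<k$.
These vertices remain in the graph.
For a multiplier $\lambda\geq0$, define the penalties
\[
p(v)=w(v)+\lambda b(v).
\]

A \emph{$\lambda$-run} is a new run on $S$, with dual values $y$, that obeys the following rules.
Every moat is active when formed, and moats containing $r$ are never deactivated.
Every moat $X$ avoiding $r$ must satisfy $y(X)\leq p(X)$, and it may be deactivated only when equality holds.
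The run ends when $S$ is a single moat.
Ties may be broken arbitrarily, and a $\lambda$-run can be computed in polynomial time.

Summing over maximal moats gives $y(U)\leq p(U)$ for every set $U$ avoiding $r$.
Such a set is \emph{neutral} if equality holds.
Let $Y=y(S\setminus\{r\})$ and
\[
\Lambda=2Y+\Delta-2\lambda\bigl(b(S)-k\bigr).
\]
We first compare $\Lambda$ with the right-hand side of~\eqref{eq:local}.
We then find a multiplier $\lambda$ and a tree $\widehat T$ containing $r$ with
\begin{equation}\label{eq:goal}
b(\widehat T)\geq k
\qquad\text{and}\qquad
c(\widehat T)+2w(S\setminus\widehat T)\leq\Lambda.
\end{equation}

\subsection{A Lower Bound for the Local Problem}
\begin{lemma}\label{lem:unique}
Between events of a $\lambda$-run, the growing sets are exactly those components $X$ of the graph of tight edges that contain $r$ or satisfy $y(X)<p(X)$.
Consequently, all $\lambda$-runs have the same dual values at every time.
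\end{lemma}
\begin{proof}
A growing moat is connected by tight edges, and no tight edge leaves it.
It is therefore a component, and it has $y(X)<p(X)$ unless it contains $r$.
A component containing no growing moat is a union of inactive moats, so it avoids $r$ and is neutral.
Thus, the current dual values determine which sets grow next.
They also determine when growth ends, namely when the tight edges connect $S$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $C$ be a tree in $G[S]$ with $r\in C$, $b(C)\geq k$, and $\max_{v\in C}c(rv)=\Delta$.
For every $\lambda\geq0$,
\[
\Lambda\leq2c(C)+2\miss(C).
\]
\end{lemma}
\begin{proof}
At time $t$ of a $\lambda$-run, every current moat $X$ avoiding $r$ satisfies
\begin{equation}\label{eq:time}
y(X)\leq\lambda b(X)+\sum_{v\in X}\min\{w(v),t\}.
\end{equation}
Indeed, merging preserves this inequality.
If some $v\in X$ has $w(v)>t$, its right-hand side grows at least at unit rate; otherwise, that side equals $p(X)$.
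By~\eqref{eq:time}, the moat of $v$ cannot be neutral before time $w(v)$.
Hence, whenever an outer moat grows, the $\lambda$-moat of its leader also grows, unless the $\lambda$-run has ended.

We claim that each outer moat at time $t$ lies in one component of the edges that are tight in the $\lambda$-run at time $t$.
Use induction on the outer merges, and consider a merge along $uv$ at time $t$.
We may assume that $u$ and $v$ are in different $\lambda$-moats until time $t$.
At an earlier time when the outer moat of $u$ grew, the $\lambda$-moat of its leader grew too.
By induction and Lemma~\ref{lem:unique}, this $\lambda$-moat contained $u$.
The same holds for $v$.
Thus, the load of $uv$ in the $\lambda$-run is at least its outer load $c(uv)$, which proves the claim.

Let $X$ be a $\lambda$-moat with $r\notin X$ and $y_X>0$, and let $t$ be the time when it stops growing.
By the claim, every outer moat that has a leader in $X$ and grows before time $t$ is contained in $X$.
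Inequality~\eqref{eq:time} gives $y(X)\leq\lambda b(X)+y^0(X)$.
Summing over the maximal such moats disjoint from $C$, we obtain
\begin{equation}\label{eq:off}
y(S\setminus C)\leq\lambda\bigl(b(S)-k\bigr)+\miss(C).
\end{equation}

Now choose $z\in C$ with $c(rz)=\Delta$, and double every edge of $C$ outside its $r$--$z$ path.
This gives an $r$--$z$ walk through all of $C$, of cost at most $2c(C)-\Delta$.
The walk crosses every moat that meets $C$ and avoids $r$ at least twice, except for those containing $z$, which it crosses at least once.
It also crosses every moat containing $r$ but not $z$.
Since the moat of $r$ always grows, these last moats have at least as much dual value as the exceptions.
Therefore,
\[
2\bigl(Y-y(S\setminus C)\bigr)\leq2c(C)-\Delta.
\]
Together with~\eqref{eq:off}, this proves the lemma.
\end{proof}

\subsection{Finding a Suitable Multiplier}
Fix $\lambda$ and its dual values.
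A \emph{state} $(\M,\N,K)$ consists of the following objects.
\begin{itemize}
\item $\M$ is a laminar family on $S$ containing all singletons and all sets with $y_X>0$.
\item $K$ is a spanning tree of tight edges in which every member of $\M$ is connected.
\item $\N\subseteq\M$ is a family of neutral sets, called \emph{marked}. At all but finitely many times of the run, the growing sets and some marked sets form a layer.
\end{itemize}
The moats, deactivated moats, and merge edges of a $\lambda$-run form a state.

A subtree of $K$ containing $r$ is \emph{closed} if its complement in $S$ is a union of marked sets.
Intersections of closed subtrees are closed, so there is a smallest one, the \emph{core} of the state.
If exactly one edge of a closed subtree leaves some marked set, deleting that set gives a smaller closed subtree.
Conversely, every closed subtree larger than the core has such a set: contract the core and the maximal marked sets outside it, and take a leaf other than the core.
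Thus, repeated deletion computes the core $T$, and no marked set is left by exactly one edge of $T$.
Since $S\setminus T$ is neutral, Lemma~\ref{lem:degree} with $u=z=r$ gives
\begin{equation}\label{eq:core}
c(T)\leq2Y-2p(S\setminus T).
\end{equation}

If a $0$-run has a core of prize at least $k$, then this core satisfies~\eqref{eq:goal}.
We assume from now on that the core of the $0$-run that we compute has prize less than $k$.

Two states with the same $\M$ are \emph{adjacent} in either of two cases.
In a \emph{marking step}, they have the same tree, and their marked families differ in one set.
In an \emph{exchange step}, they have the same marked family, and their trees differ by exchanging one edge.

\begin{lemma}\label{lem:threshold}
In polynomial time, we can find $\lambda\geq0$ and two adjacent states whose cores $T$ and $T'$ satisfy $b(T)<k\leq b(T')$.
\end{lemma}
\begin{proof}
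The value $Y$ is at most the cost of a spanning tree of $S$.
If $\lambda b(v)$ exceeds this cost for every vertex of positive prize, then no neutral set has positive prize.
The core then has prize $b(S)\geq k$.
We start a bisection between zero and such a multiplier.

The \emph{history} of a run is its sequence of merge edges and deactivations; it has length $O(|S|)$ and determines the core.
For a fixed history, the rules of a $\lambda$-run are weak linear inequalities in $\lambda$ and the durations between events.
Hence, the multipliers for which the history is valid form a closed interval.
Its finite endpoints have encoding length bounded by a fixed polynomial $L$ in the input size.

Maintain multipliers $\lambda^-<\lambda^+$ with histories whose cores have prize less than $k$ and at least $k$, respectively.
Bisect until $\lambda^+-\lambda^-<2^{-2L}$.
The intervals of the two histories now intersect, since otherwise two distinct endpoints would lie in $[\lambda^-,\lambda^+]$.
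Linear programming finds a common multiplier $\lambda$.
By Lemma~\ref{lem:unique}, the two histories give states $(\M^-,\N^-,K^-)$ and $(\M^+,\N^+,K^+)$ for the same dual values.

Let $\LL$ consist of the singletons and the sets with $y_X>0$, and let $\LL_0$ be its neutral members.
Every neutral set is a disjoint union of members of $\LL_0$: partition it into maximal members of $\LL$, and use $y(X)\leq p(X)$ for each part.
In particular, $(\LL,\LL_0,K^-)$ and $(\LL,\LL_0,K^+)$ are states.

Starting from $(\M^+,\N^+,K^+)$, mark the remaining neutral members of $\M^+$ one at a time.
The last core is also the core of $(\LL,\LL_0,K^+)$.
Next, transform $K^+$ into $K^-$ by exchange steps.
This is possible because an admissible tree amounts to choosing, independently for each non-singleton $X\in\LL\cup\{S\}$, a spanning tree of tight edges on the maximal members of $\LL$ properly contained in $X$.
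The admissible trees are thus the bases of a direct sum of graphic matroids.

The final core is contained in the core of $(\M^-,\N^-,K^-)$, so its prize is less than $k$.
One of these polynomially many steps therefore crosses the quota.
\end{proof}

\subsection{Meeting the Quota}
Fix the two states of Lemma~\ref{lem:threshold}.
Let $K$ and $K'$ be their trees, and use ``marked'' for the state of $T$.
In a marking step, this state has the larger marked family.
Let $\X$ be the collection of maximal marked sets disjoint from $T$; it partitions $S\setminus T$.

\begin{lemma}\label{lem:path}
The members of $\X$ meeting $T'$ can be ordered as $X_1,\dots,X_m$ with the following properties.
\begin{enumerate}
\item The edges of $T'$ leaving these sets are an entry edge from a vertex $u\in T$ to $X_1$, one edge between each two consecutive sets, and, in an exchange step, an exit edge from $X_m$ to $T$.
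\item The vertex $u$ lies on the path in $K'$ from $r$ to every vertex of these sets.
\item A member of $\M$ that meets both $T$ and $X_i$ contains $u$ or contains $X_i\cup\dots\cup X_m$.
\end{enumerate}
In a marking step, $X_m$ is the set whose mark differs.
\end{lemma}
\begin{proof}
In $K\cup K'$, contract the vertex set of $T$ and every member of $\X$, and discard loops.
The image of $T'$ is connected.
It contains the node $T$ and, since $b(T')>b(T)$, at least one other node.

In a marking step, the contracted graph is a tree.
Apart from $T$, only the set whose mark differs can be a leaf of the image of $T'$.
The image is therefore a path from $T$ to that set.

In an exchange step, the contracted graph has at most one cycle, and every node of the image other than $T$ has degree at least two.
Thus, the image contains the cycle.
The cycle passes through $T$, because $K'$ is a tree in which all members of $\X$ are connected.
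Any further part of the image would contain a leaf, so the image is exactly this cycle.

In both cases, $X_1\cup\dots\cup X_m$ is connected in $K'$.
All paths from $r$ enter it through the same edge, which belongs to $T'$.
We call this the entry edge and number the sets accordingly, proving the first two properties.

A member of $\M$ meeting $T$ contains every member of $\X$ that it meets, and it is connected in $K'$.
In the contracted graph, a path from $X_i$ to $T$ either uses the entry edge or passes through $X_i,\dots,X_m$.
This proves the third property.
\end{proof}

Let $Q_0$ be the subtree of $T'$ on $\{u\}\cup(T'\setminus T)$.
We will delete its vertices one leaf at a time, keeping $u$.
Call a member of $\M$ \emph{inner} if it is contained in some $X_i$.
For a current tree $Q$, an inner set $X$ meeting $Q$ is
\begin{itemize}
\item \emph{pendant} if exactly one edge of $Q$ leaves it;
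\item \emph{complete} if $X\setminus Q$ is a union of marked sets;
\item \emph{open} if it is pendant and is either marked or not complete.
\end{itemize}

\begin{lemma}\label{lem:peel}
In polynomial time, we can reduce $Q_0$ to $\{u\}$ by deleting leaves so that the following holds whenever a leaf $z$ is about to be deleted from the current tree $Q$.
The vertex $z$ lies in the last set $X_j$ meeting $Q$.
Every inner set that meets $Q$ and avoids $z$ is complete and, if marked, is not pendant.
\end{lemma}
\begin{proof}
We maintain two invariants.
\begin{enumerate}
\item[(a)] The open sets form a chain under inclusion.
\item[(b)] If an inner set $X$ meets $Q$ and is not pendant, then every vertex of $X\setminus Q$ lies in a marked subset of $X$ that is disjoint from $Q$ or pendant.
\end{enumerate}
Initially, every inner set meeting $Q_0$ is complete because $T'$ is closed, so (b) holds.
In a marking step, $X_m$ is the only marked pendant set.
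In an exchange step, every marked pendant set contains the endpoint of the exit edge in $X_m$, since at least two edges of $T'$ leave it.
Thus, (a) holds as well.

Suppose $Q\neq\{u\}$.
The last set $X_j$ meeting $Q$ is marked and pendant, so it is open.
Let $D\subseteq X_j$ be the smallest open set.
A pendant set that is not a singleton has a pendant child in the laminar family: contract its children in $Q$ and take one farthest from $u$.
Descending in this way from $D$, we find a leaf $z$ such that every member of $\M$ between $\{z\}$ and $D$ is pendant.
By (a), every open set contains $z$.

Consider an inner set $X$ that meets $Q$ and avoids $z$.
If it is pendant, then it is unmarked and complete because it is not open.
Otherwise, it has no marked pendant subset, since such a subset would contain $z$; so $X$ is complete by (b).
This is the required property.

Now delete $z$, and let $z'$ be its neighbor.
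An inner set that meets the new tree and avoids $z'$ also avoids $z$, by connectivity.
Its status has not changed, so it is not open.
Hence, all open sets contain $z'$, which proves (a).

For (b), let $X$ be an inner set that meets the new tree and is not pendant.
It was not pendant before the deletion either.
A pendant set remains pendant or becomes disjoint from the tree, so we only need to cover $z$ when $z\in X$.
In this case $X\supsetneq D$, by the choice of $z$.
If $D$ is marked, it covers $z$.
Otherwise, $D$ was not complete, so some vertex of $D\setminus Q$ lay in no marked set disjoint from $Q$.
By (b) before the deletion, this vertex lay in a marked pendant subset of $X$.
That subset was open and hence contains $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mrqt}]
We have $b(T\cup Q_0)\geq b(T')\geq k>b(T)$.
Let $Q$ be the last tree in Lemma~\ref{lem:peel} with $b(T\cup Q)\geq k$, let $z$ be the leaf deleted from it, and put $\widehat T=T\cup Q$.
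This is a tree, and
\begin{equation}\label{eq:last}
b(\widehat T)-b(z)<k.
\end{equation}
In particular, $b(z)>0$, so $c(rz)\leq\Delta$.

Consider $X\in\M$ that meets $Q$, avoids $u$ and $z$, and is marked or has $y_X>0$.
We claim that $X$ is inner.
It is disjoint from $T$ by Lemma~\ref{lem:path}, since $z$ lies in the last set $X_j$ meeting $Q$.
If $X$ is marked, the claim follows from the maximality of the members of $\X$.
If $y_X>0$ and $X$ is not inner, then $X$ is a union of smaller neutral sets.
This gives $y(X)>p(X)$, a contradiction.

By Lemma~\ref{lem:peel}, we can therefore apply Lemma~\ref{lem:degree} to $Q$, $u$, and $z$, using the layers of the state of $T$.
Each maximal set $X$ of positive dual value in the resulting sum is complete.
The sets inside $X$ that meet $Q$ thus have total value
\[
y(X)-y(X\setminus Q)\leq p(X)-p(X\setminus Q)=p(X\cap Q).
\]
It follows that $c(Q)\leq\ell(u,z)+2p(Q\setminus\{u,z\})$.

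Recall that $u$ lies on the $r$--$z$ path in $K'$.
A growing set containing $z$ but not $u$ therefore avoids $r$.
Whenever a growing set contains $u$ but not $z$, the growing set containing $r$ also avoids $z$.
Hence,
\[
\ell(u,z)\leq\ell(r,z)\leq c(rz)\leq\Delta.
\]
Adding~\eqref{eq:core} and using~\eqref{eq:last}, we obtain
\begin{align*}
c(\widehat T)
&\leq2Y+\Delta-2p(S\setminus\widehat T)-2p(z)\\
&\leq2Y+\Delta-2w(S\setminus\widehat T)-2\lambda\bigl(b(S)-k\bigr).
\end{align*}
This proves~\eqref{eq:goal}.

Among the trees obtained for all radii, the solver returns one minimizing $c(\widehat T)+2\miss(\widehat T)$.
It meets the quota for the original prizes.
Given a tree $C$ as in~\eqref{eq:local}, consider $\Delta=\max_{v\in C}c(rv)$, which leaves the prizes in $C$ unchanged.
For this radius, \eqref{eq:miss}, \eqref{eq:goal}, and Lemma~\ref{lem:lower} give
\[
c(\widehat T)+2\miss(\widehat T)\leq\Lambda\leq2c(C)+2\miss(C).
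\]
We have constructed a $2$-solver, and Theorem~\ref{thm:framework} completes the proof.
\end{proof}

\section{A Lower Bound for General Families}\label{sec:lower}
We now consider algorithms that know the graph but access the family only through the subroutines of~\cite{ZX}.
A \emph{membership query} asks whether a set is feasible.
A \emph{local query} specifies a partition of $V$ into classes and a collection of these classes, called a region.
The region must have a feasible union and exactly one deficient class $A$.
The cost between two classes is their distance when travel inside each class is free.
The answer is an $\alpha$-approximation to the cheapest tree on classes of the region that contains $A$ and has a feasible union.
We do not restrict the computation between queries.

\begin{theorem}\label{thm:lower}
Let $\alpha=q^2$ for an integer $q\geq2$.
No randomized algorithm making polynomially many membership and local queries achieves ratio $\alpha+(q-1)/2$ for the DCFC with probability at least $1/2$ on every instance and for every valid local oracle.
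\end{theorem}

\subsection{The Instance}
Fix a small $\eta>0$, and let $n$ be a large multiple of $q$.
The graph has a vertex $r$ and terminals $v_1,\dots,v_n$.
Join $r$ to each $v_i$ by $n$ internally disjoint paths, each with $n$ inner vertices and edges of cost $q/(n+1)$.
Their inner vertex sets are the $n$ \emph{items} of path block $i$.
Also attach $n^2$ leaves to each $v_i$ by edges of cost $1/n$.
Divide them into $n$ leaf blocks, each with $n$ items consisting of one leaf.

A set $X$ \emph{fills} a block if it contains at least $\alpha$ of its items.
It \emph{opens} $v_i$ if it fills at least $(1-\eta)n$ leaf blocks of $v_i$.
Let $t(X)$ be the number of terminals in $X$.
The \emph{public} family $\A_0$ of feasible sets consists of the sets satisfying one of these rules.
\begin{enumerate}
\item[(F1)] $r\notin X$, and $X$ opens all its terminals.
\item[(F2)] $r\in X$, the set $X$ fills at least $(1-\eta)n/q$ path blocks, and at most $t(X)/q+\eta n$ of its terminals are unopened.
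\end{enumerate}

A \emph{secret} $\sigma$ consists of a set $I$ of $n/q$ terminals and one selected item in each block, all chosen uniformly and independently.
In the family $\A_\sigma\supseteq\A_0$, a set also opens $v_i$ if it contains all selected leaves of $v_i$.
There is one more rule.
\begin{enumerate}
\item[(F3)] $r\in X$, the set $X$ contains the selected path items of all terminals in $I$, and all its unopened terminals belong to $I$.
\end{enumerate}
Adding a set satisfying (F1) preserves each rule.
Hence, both families are closed under disjoint unions.

Buying the selected paths for $I$ and the selected leaves for all other terminals shows that
\begin{equation}\label{eq:secret}
\OPT\leq(2-1/q)n\qquad\text{for }\A_\sigma.
\end{equation}

Now consider a solution for $\A_0$ whose component of $r$ contains $j$ terminals and fills $f$ path blocks.
Each of these terminals is reached along one of its own paths.
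Thus, the component contains at least $j+(\alpha-1)f$ path items, each requiring cost at least $qn/(n+1)$.
At least $n-j/q-\eta n$ terminals are opened, each requiring leaf cost at least $\alpha(1-\eta)$.
Since $\alpha/q=q$, the solution costs at least
\begin{align}
&\frac{n}{n+1}\bigl(qj+(\alpha-1)(1-\eta)n\bigr)+\alpha(1-\eta)(n-j/q-\eta n)\notag\\
&\qquad\geq(2\alpha-1-3\alpha\eta)n-O(1).\label{eq:public}
\end{align}

\subsection{Hiding the Secret}
Put $\delta=2^{-n}+e^{-2\eta^2n}$.

\begin{lemma}\label{lem:union}
Let $W$ be a set of terminals, and let $\mathcal E$ be a set of secrets of probability at least $\delta$.
For each $\sigma\in\mathcal E$, let $X_\sigma\in\A_\sigma$ be a set that publicly opens its terminals outside $W$ and contains $W$ if it contains $r$.
For sufficiently large $n$, the union of some $\alpha$ of these sets belongs to $\A_0$.
\end{lemma}
\begin{proof}
By Hoeffding's inequality for sampling without replacement~\cite{Hoeffding}, the secrets with $|I\cap W|>|W|/q+\eta n$ have probability at most $e^{-2\eta^2n}$.
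Discard them.
Classify the remaining secrets in $\mathcal E$ by $I$, the terminal set of $X_\sigma$, its set $B$ of terminals unopened under $\sigma$, and a rule that $X_\sigma$ satisfies.
There are at most $3\cdot6^n$ classes, so one has probability at least $2^{-5n}$.

Divide the blocks into $n+1$ groups: the path blocks, and the leaf blocks of each terminal.
Fix at most $\alpha$ secrets.
The probability that a random secret repeats one of their selected items in more than $\eta n/(q\alpha)$ blocks of some group is at most
\[
(n+1)\,2^n(\alpha/n)^{\eta n/(q\alpha)}<2^{-5n}.
\]
We can therefore choose $\alpha$ secrets successively from our class so that their items are distinct in all but at most $\eta n/q$ blocks of each group.
Let $X$ be the union of their sets.

A terminal of $X$ outside $B$ is publicly opened by one of these sets, or else each of them contains its selected leaves.
In both cases, $X$ opens it publicly.
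This proves the lemma if the common rule is (F1) or (F2).
If the rule is (F3), then $X$ fills at least $(1-\eta)n/q$ path blocks.
Moreover, $B\subseteq I\cap W$ and $W\subseteq X$, so $|B|\leq t(X)/q+\eta n$.
Thus, $X$ satisfies (F2) publicly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Answer membership queries according to $\A_0$, and answer local queries with an exact optimum for $\A_0$.
We show that each fixed answer is valid for $\A_\sigma$ with probability $1-2^{-\Omega(n)}$.

For a set $X\notin\A_0$, apply Lemma~\ref{lem:union} with $X_\sigma=X$ and with $W$ equal to its terminal set.
It gives $\Pr[X\in\A_\sigma]<\delta$.
This handles membership queries, as well as the test of whether a local query is legal.

For a legal local query, let $P$ be the public optimum.
Let $W$ consist of the terminals in the deficient class $A$ and in the class containing $r$.
Every other class of the region opens its terminals publicly.
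Suppose that, with probability at least $\delta$, some tree feasible for $\A_\sigma$ costs less than $P/\alpha$.
Apply Lemma~\ref{lem:union} to the unions of the classes of these trees.
It gives $\alpha$ trees, all containing $A$, whose combined union is publicly feasible.
Together they contain a spanning tree of their classes of cost less than $P$, a contradiction.
Hence, the public answer is an $\alpha$-approximation except with probability less than $\delta$.

For each $\sigma$, let the local oracle give the public answer whenever it is valid, and an exact answer otherwise.
Fix the random choices of the algorithm.
Its execution on the public answers has polynomially many queries, and its output has polynomially many components.
With probability $1-o(1)$ over $\sigma$, the actual execution is the same, and every output component has the same status in $\A_0$ and $\A_\sigma$.
The output is then infeasible or costs at least~\eqref{eq:public}.
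Finally,
\[
\frac{2\alpha-1}{2-1/q}=\alpha+\frac{q(q-1)}{2q-1}>\alpha+\frac{q-1}{2}.
\]
By~\eqref{eq:secret} and averaging, for small $\eta$ and large $n$ there is a secret on which the algorithm misses the stated ratio with probability $1-o(1)$.
\end{proof}

\end{document}
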